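\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ta}{\widetilde{\alpha}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

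\title{An integrability criterion for Hodge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a polynomial \(f\) an explicit function \(\rho_f\geq |f|\), built from \(f\) and its gradient at all scales. We prove that if \(|g|^2/\rho_f^{2(k+\alpha)}\) is locally integrable, then \(g\) belongs to the Hodge ideal \(I_k(\alpha D)\) of \(D=\operatorname{div}(f)\) modulo \(f\). This holds for arbitrary singularities, and for isolated ones \(g\) belongs to \(I_k(\alpha D)\) itself. The criterion recovers the multiplier ideals, and it generates all the Hodge ideals of a semi-quasi-homogeneous singularity. It also gives new lower bounds for the minimal exponent, improving the bound of Cluckers and Musta\c{t}\u{a}.
\end{abstract}

\maketitle

\section{Introduction}

Let \(D=\operatorname{div}(f)\) be a reduced divisor on a smooth complex variety \(X\) of dimension \(n\geq 2\), and let \(\alpha\in\Q\cap(0,1]\). The Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MP19,MP19b} record the Hodge filtration on the twisted localization of \(\cO_X\) along \(D\),
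\[ F_k\big(\cO_X(*D)f^{-\alpha}\big)=I_k(\alpha D)\,f^{-k-\alpha},\qquad k\geq 0. \]
The first of them is a multiplier ideal: \(g\in I_0(\alpha D)\) exactly when \(|g|^2/|f|^{2\beta}\) is locally integrable for all \(\beta<\alpha\). Membership in \(I_0(\alpha D)\) can thus be proved by estimating a volume. For \(k\geq1\) the function \(|f|\) cannot play this role, since \(|f|^{-2\beta}\) is not integrable for \(\beta\geq 1\) even where \(D\) is smooth.

For a given polynomial, the higher Hodge ideals can be computed with the algorithm of Blanco \cite{Bla22}, which has been extended by L\H{o}rincz and Perlman \cite{LP26}. Explicit generators are known for quasi-homogeneous isolated singularities \cite{Sai09,Zha18} and in the semi-quasi-homogeneous and Newton non-degenerate cases \cite{JKSY}. Davis, L\H{o}rincz and Yang \cite{DLY26} give a general analytic description by the poles of Archimedean zeta functions. It goes through meromorphic continuation, so cancellations are part of it.

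The difficulty is already visible for the minimal exponent \(\ta_f\), the largest value of \(k+\alpha\) for which \(I_k(\alpha D)\) is trivial. Cluckers and Musta\c{t}\u{a} \cite{CM22} proved that \(\ta_f\geq\lct(f,J_f^2)\), where \(J_f\) is the Jacobian ideal. This bound is not attained at an ordinary point of multiplicity \(d\) with \(2<d<n\). For isolated singularities there is another bound, in terms of polar invariants, conjectured by Teissier \cite{Tei80} and proved by Dirks and Musta\c{t}\u{a} \cite{DM23}.

In this work we find a substitute for \(|f|\) that works at every Hodge level. In its simplest form it is
\[ \rho_f(x)=\sup_{0<r\leq1}\ \min_{|y-x|\leq r}\big(|f(y)|+r\,|df(y)|\big). \]
It is small at \(x\) when, at every scale \(r\), some point within distance \(r\) of \(x\) looks like a singular point of \(D\) at that scale. Our main result, Theorem~\ref{thm:main}, gives
\[ \frac{|g|^2}{\rho_f^{\,2\beta}}\in L^1_{\mathrm{loc}}\ \text{ for all }\beta<k+\alpha
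\quad\Longrightarrow\quad g\in I_k(\alpha D)+(f), \]
with no hypothesis on the singularities of \(D\). For an isolated singularity the term \((f)\) can be dropped. The criterion is an equivalence for \(k=0\). Its weighted form yields exactly the generators of the Hodge filtration found in \cite{Sai09,Zha18,JKSY} for semi-quasi-homogeneous singularities.

The theorem converts gradient inequalities into statements about the Hodge filtration. For instance, if \(h_j^{\kappa_j}\) is integral over \(J_f\) for \(j=1,\dots,p\), then
\[ \ta_f\ \geq\ \lct\big(f,h_1^{\kappa_1+1},\dots,h_p^{\kappa_p+1}\big). \]
Taking for \(h_j\) the partial derivatives gives back the inequality of \cite{CM22}. We also obtain an inequality of Teissier type for arbitrary singular loci, and a formula for \(\ta_f\) when \(J_f\) has monomial integral closure. For \(k\geq1\) the criterion is sufficient but not necessary, and we do not prove that it computes \(\ta_f\) for every \(f\).

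Section~\ref{sec:v} collects the facts on the \(V\)-filtration and on periods that we use. Section~\ref{sec:crit} contains the criterion, its proof and its consequences, and closes with examples.

\section{The \texorpdfstring{\(V\)}{V}-filtration and vanishing periods}\label{sec:v}

All our statements are local. We take \(X=\C^n\) with \(n\geq2\), and a non-zero polynomial \(f\) with \(f(0)=0\) and \(df(0)=0\). We write \((\cO,\fm)\) for the local ring of \(X\) at the origin, and all sheaves and invariants are taken at that point. We assume that \(f\) is reduced only when Hodge ideals appear.

\subsection{Higher multiplier ideals}
Let \(\iota_+\cO=\bigoplus_{j\geq0}\cO\,\partial_t^j\delta\) be the direct image of \(\cO\) by the graph embedding of \(f\). Its Kashiwara--Malgrange filtration \(V^\bullet\) is indexed so that \(\partial_tt-\alpha\) is nilpotent on \(\operatorname{Gr}_V^\alpha\). A positive rational number will be written
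\[ \beta=k+\alpha,\qquad k\in\N,\quad \alpha\in(0,1]. \]
The higher, or microlocal, multiplier ideals of \cite{Sai16,SY23} are
\[ \tV^\beta(f)=\Big\{v_k\ \Big|\ \sum_{j=0}^k v_j\partial_t^j\delta\in V^\alpha\iota_+\cO\Big\}, \]
with \(\tV^\beta(f)=\cO\) for \(\beta\leq0\). They decrease with \(\beta\), and \(\tV^{\beta-\varepsilon}(f)=\tV^\beta(f)\) for \(0<\varepsilon\ll1\). By \cite{Sai16}, \(\tV^\beta(f)=\cO\) if and only if \(\beta\leq\ta_f\). By \cite{BS05}, \(\tV^\beta(f)=\cJ(f^{\beta-\varepsilon})\) for \(0<\beta\leq1\). The link with Hodge ideals is the following.

\begin{theorem}[{\cite[Theorem A\('\)]{MP20b}}]\label{thm:mp}
If \(f\) is reduced and \(Q_j(\alpha)=\alpha(\alpha+1)\cdots(\alpha+j-1)\), then
\[ I_k(\alpha D)=\Big\{\sum_{j=0}^kQ_j(\alpha)f^{k-j}v_j\ \Big|\ \sum_{j=0}^k v_j\partial_t^j\delta\in V^\alpha\iota_+\cO\Big\}. \]
In particular, \(I_k(\alpha D)+(f)=\tV^{k+\alpha}(f)+(f)\).
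\end{theorem}

To see that some of our lower bounds are attained, we will use an upper bound from \cite{CDM}. If \(u_1,\dots,u_n>0\) and every monomial \(x^a\) of \(f\) satisfies \(\sum u_ia_i\geq1\), then
\begin{equation}\label{eq:upper}
\ta_f\leq u_1+\cdots+u_n.
\end{equation}

\subsection{Perturbations of high order}
The next lemma will allow us to pass from isolated to arbitrary singularities.

\begin{lemma}\label{lem:approx}
Let \(h=\sum c_ix_i^{d_i}\) with \(c_i\neq0\) and \(d_i\geq d>\deg f\). If \(\eta>0\) is rational and \(d\eta>n\), then
\[ \tV^\beta(f+h)\subseteq\tV^{\beta-\eta}(f)+\fm^{\lceil(d\eta-n)/2\rceil}. \]
\end{lemma}

\begin{proof}
By the Thom--Sebastiani theorem of \cite{MSS20}, the ideal \(\tV^\beta\) of \(f(x)+h(x')\) is the sum of the ideals \(\tV^{\beta_1}(f)\boxtimes\tV^{\beta_2}(h)\) with \(\beta_1+\beta_2=\beta\). The restriction theorem of \cite{SY23} says that \(\tV^\beta(F|_H)\subseteq\tV^\beta(F)\cdot\cO_H\) for a smooth hypersurface \(H\) on which \(F\) is not identically zero. Restricting to the diagonal in \(n\) steps, we get
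\[ \tV^\beta(f+h)\subseteq\sum_{\beta_1+\beta_2=\beta}\tV^{\beta_1}(f)\cdot\tV^{\beta_2}(h). \]
The terms with \(\beta_2\leq\eta\) lie in \(\tV^{\beta-\eta}(f)\). By \cite{Sai16,MSS20}, the ideal \(\tV^{\beta_2}(h)\) is generated by the monomials \(x^b\) with
\[ \sum_{i=1}^n\frac{1}{d_i}\Big(b_i+1+\Big\lfloor\frac{b_i}{d_i-1}\Big\rfloor\Big)\geq\beta_2. \]
When \(\beta_2>\eta\), this forces \(2\sum b_i+n\geq d\eta\).
\end{proof}

\subsection{Isolated singularities}
Assume now that the origin is an isolated critical point of \(f\). Let \(B\) be a closed Milnor ball, and let \(M_t=B\cap f^{-1}(t)\) for small \(t>0\). Given a polynomial \(g\), choose an \((n-1)\)-form \(\omega\) with \(d\omega=g\,dx\), where \(dx=dx_1\wedge\cdots\wedge dx_n\). For a horizontal family of classes \(\gamma(t)\in H_{n-1}(M_t,\mathbb{Z})\), set
\[ \Pi_{g,\gamma}(t)=\int_{\gamma(t)}\omega. \]
By Stokes' formula, this is the integral of \(g\,dx\) over any chain whose boundary is a cycle in \(M_t\) of class \(\gamma(t)\). It has a convergent expansion in terms \(t^a(\log t)^j\) with \(a>0\), and its derivative is the period \(\int_{\gamma(t)}g\,dx/df\), see \cite{Mal74}.

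The Gauss--Manin system of \(f\) is \(\mathcal{G}=\iota_+\cO^{\mathrm{an}}/\sum_i\partial_{x_i}\iota_+\cO^{\mathrm{an}}\). Its \(V\)-filtration is the image of \(V^\bullet\iota_+\cO^{\mathrm{an}}\). The class of \(g\delta\) lies in \(V^\beta\mathcal{G}\) if and only if all the periods of \(g\,dx/df\) are \(O(t^{\beta-1-\varepsilon})\) for every \(\varepsilon>0\), see \cite{Var81,SS85,Sai89}.

\begin{proposition}\label{prop:periods}
Assume that \(\Pi_{x^bg,\gamma}(t)=O(t^{k+\alpha-\varepsilon})\) for all \(b\in\N^n\), all \(\gamma\) and all \(\varepsilon>0\). Then \(g\,\partial_t^k\delta\in V^\alpha\iota_+\cO\).
\end{proposition}

\begin{proof}
We may work with \(\cO^{\mathrm{an}}\). Away from the singular point one has \(V^1\iota_+\cO=\iota_+\cO\). Since \(\alpha\leq1\), every element of the \(\cD_X\)-module \(\mathcal{N}=\iota_+\cO/V^\alpha\iota_+\cO\) is killed by a power of \(\fm\). By Kashiwara's lemma, \(\mathcal{N}=\C[\partial_{x_1},\dots,\partial_{x_n}]\otimes\mathcal{N}_0\), where \(\mathcal{N}_0\) is the subspace killed by \(\fm\).

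Let \(u\in\mathcal{N}\) be the class of \(g\,\partial_t^k\delta\). If \(u\neq0\), then some \(x^bu\) is a non-zero element of \(\mathcal{N}_0\). It therefore has non-zero image in \(\mathcal{N}/\sum\partial_{x_i}\mathcal{N}=\mathcal{G}/V^\alpha\mathcal{G}\). But the hypothesis gives \([x^bg\delta]\in V^{k+\alpha}\mathcal{G}\), and so \([x^bg\,\partial_t^k\delta]\in V^\alpha\mathcal{G}\). Hence \(u=0\).
\end{proof}

\section{The criterion}\label{sec:crit}

We write \(A\lesssim A'\) if \(A\leq CA'\) for a constant \(C\), and \(A\asymp A'\) if moreover \(A'\lesssim A\). Semialgebraic sets are taken in \(\C^n=\mathbb{R}^{2n}\). We use semialgebraic choice, triangulation and Hardt's triviality theorem, for which we refer to \cite{BCR98}.

\subsection{The function \texorpdfstring{\(\rho_f\)}{rho}}
Fix positive integers \(w_1,\dots,w_n\). For \(0<r\leq1\) put
\[ P(x,r)=\{y\in\C^n\mid |y_i-x_i|\leq r^{w_i}\text{ for all }i\},\qquad
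E_f(y,r)=|f(y)|+\sum_{i=1}^n r^{w_i}|\partial_if(y)|, \]
and define
\[ \rho_f(x)=\sup_{0<r\leq1}\ \min_{y\in P(x,r)}E_f(y,r). \]
The function of the introduction corresponds to \(w=(1,\dots,1)\).

The function \(\rho_f\) is semialgebraic, locally bounded and lower semicontinuous. Letting \(r\to0\) shows that \(\rho_f\geq|f|\). Write \(\|x\|=\max|x_i|^{1/w_i}\). For \(r\geq\|x\|\) the polydisc \(P(x,r)\) contains the origin, so only the scales \(r<\|x\|\) contribute to \(\rho_f(x)\). We set
\begin{align*}
\cI^\beta(f)&=\big\{g\in\cO\ \big|\ |g|^2\rho_f^{-2\beta'}\text{ is integrable near }0\text{ for all }\beta'<\beta\big\},\\
c_f&=\sup\{\beta\mid\cI^\beta(f)=\cO\}.
\end{align*}

Although \(\rho_f\) is defined by real inequalities, its size is governed by finitely many polynomials. To state this, let \(K\) be the field of germs at \(0^+\) of complex-valued semialgebraic functions of a real variable \(s\). It is algebraically closed, and it has a valuation \(\ord\colon K\to\Q\cup\{\infty\}\) with \(|z(s)|\asymp s^{\ord z}\). For \(x\in K^n\), the germ \(\rho_f(x(s))\) belongs to \(K\).

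\begin{lemma}\label{lem:qe}
There are non-zero polynomials \(p_1,\dots,p_l\in\C[x_1,\dots,x_n]\) such that, for \(x\in K^n\), the value \(\ord\rho_f(x)\) depends only on \(\ord p_1(x),\dots,\ord p_l(x)\).
\end{lemma}

\begin{proof}
Let \(z\in K^*\). We claim that \(\ord\rho_f(x)\geq\ord z\) if and only if, for every \(\tau\in K^*\) with \(\ord\tau\geq0\), there is \(y\in K^n\) such that for all \(i\)
\begin{equation}\label{eq:formula}
\ord(y_i-x_i)\geq\ord\tau^{w_i},\qquad \ord f(y)\geq\ord z,\qquad \ord\big(\tau^{w_i}\partial_if(y)\big)\geq\ord z.
\end{equation}
For the direct implication take \(r=s^{\ord\tau}\), and let \(y(s)\) minimize \(E_f(\cdot,r)\) on \(P(x(s),r)\). For the converse, choose \(r(s)\in(0,1]\) such that the minimum at scale \(r(s)\) is at least \(\rho_f(x(s))/2\). Apply \eqref{eq:formula} to \(\tau=s^\eta r(s)\) with \(\eta\in\Q_{>0}\). For small \(s\) we have \(y(s)\in P(x(s),r(s))\), and
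\[ \ord\rho_f(x)\geq\ord E_f(y,r)\geq\ord z-\eta\max_i w_i. \]
The claim follows by letting \(\eta\to0\).

The condition in the claim is a first order formula in the language of valued fields, with parameters in \(\C\). Algebraically closed non-trivially valued fields admit quantifier elimination \cite{Rob56}. The condition is therefore equivalent to a Boolean combination of finitely many inequalities \(\ord R(x,z)\leq\ord R'(x,z)\) with \(R,R'\in\C[x,z]\).

Write each of these polynomials as \(R=\sum_jR_j(x)z^j\), and let \(p_1,\dots,p_l\) be all the non-zero coefficients \(R_j\) that occur. Given \(x\) and \(a\in\Q\), take \(z=cs^a\) with \(c\in\C\) general. Then \(\ord R(x,z)=\min_j(\ord R_j(x)+ja)\). So the values \(\ord p_j(x)\) decide whether \(\ord\rho_f(x)\geq a\).
\end{proof}

\subsection{Integrals over semialgebraic chains}
The next lemma turns integrability on an open set of \(\C^n\) into an estimate on sets of half the dimension.

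\begin{lemma}\label{lem:chains}
Let \(g\) be a polynomial and \(\beta\in\Q_{>0}\). Assume that \(|g|^2\rho_f^{-2\beta}\) is integrable on an open set \(U\) containing a closed ball \(B\). Let \((\sigma_t)\) be a semialgebraic family of subsets of \(B\) of real dimension \(n\). Then, for every \(0<\beta'<\beta\) and uniformly in \(t\),
\[ \int_{\sigma_t}|g\,dx|\ \lesssim\ \sup_{\sigma_t}\rho_f^{\,\beta'}. \]
\end{lemma}

\begin{proof}
We may assume \(g\neq0\). Let \(\pi\colon Y\to X\) be a log resolution of \(p=g\,p_1\cdots p_l\) that is an isomorphism over \(\{p\neq0\}\). We omit \(\pi\) when pulling back functions. Cover \(\pi^{-1}(B)\) by finitely many closed polydiscs \(Q\) in algebraic local coordinates \(y_1,\dots,y_n\). We choose them so that, on a neighborhood \(Q'\subseteq\pi^{-1}(U)\) of \(Q\), the functions \(g\), \(p_j\) and \(\Jac\pi\) are monomials times units. Put \(G=|g\cdot\Jac\pi\cdot y_1\cdots y_n|\). We claim that
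\begin{equation}\label{eq:pointwise}
G\lesssim\rho_f^{\,\beta}\quad\text{on }Q.
\end{equation}

Otherwise there is a semialgebraic curve \(y(s)\) in \(Q\cap\{G\neq0\}\) along which \(\ord G<\beta\ord\rho_f\). Write \(y_i(s)=c_i^0s^{m_i}+\cdots\), with \(c_i^0\neq0\) and \(m_i\geq0\). For \(c\) in a small polydisc \(\Delta\subset(\C^*)^n\) around \(c^0\), consider the curve \(y_c(s)=(c_1s^{m_1},\dots,c_ns^{m_n})\) in \(Q'\). The orders of \(G\) and of the \(p_j\) along \(y_c\) are the same as along \(y\). By Lemma~\ref{lem:qe}, so is the order of \(\rho_f\). Hence \(G^2\rho_f^{-2\beta}\to\infty\) along every \(y_c\). On the other hand, a change of variables gives, for each small \(s\),
\[ \int_\Delta\big(G^2\rho_f^{-2\beta}\big)(y_c(s))\,\frac{dV(c)}{|c_1\cdots c_n|^2}\ \leq\ \int_U|g|^2\rho_f^{-2\beta}\,dV<\infty. \]
This contradicts Fatou's lemma, and \eqref{eq:pointwise} is proved.

The form \(dx\) restricts to zero on any real \(n\)-manifold contained in \(\{p=0\}\). So it suffices to estimate the integral over the lift \(\sigma_t'\) of \(\sigma_t\cap\{p\neq0\}\) to each \(Q\). Choose an integer \(m\) with \(\beta(1-1/m)\geq\beta'\). Since also \(G\lesssim|y_1\cdots y_n|\), the bound \eqref{eq:pointwise} gives \(G\lesssim\rho_f^{\,\beta'}|y_1\cdots y_n|^{1/m}\). After the substitution \(y_i=z_i^m\),
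\[ |g\,dx|=G\,\Big|\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_n}{y_n}\Big|\ \lesssim\ \rho_f^{\,\beta'}\,|dz_1\wedge\cdots\wedge dz_n|. \]
The preimages of the \(\sigma'_t\) in the \(z\)-space form a bounded semialgebraic family of sets of dimension at most \(n\). Their \(n\)-volumes are uniformly bounded by the Cauchy--Crofton formula \cite{YC04}.
\end{proof}

\subsection{Moving the vanishing cycles}
Here \(f\) has an isolated critical point and \(B\) is a Milnor ball. For \(\varepsilon\in\Q\cap(0,1)\), consider the compact semialgebraic sets
\[ S_t=\big\{x\in B\ \big|\ f(x)\in[0,t],\ \ \rho_f(x)\leq t^{1-\varepsilon}\big\}. \]
They can be much smaller than \(B\cap f^{-1}([0,t])\), but they still carry all the vanishing homology.

\begin{proposition}\label{prop:push}
For all small \(t>0\), the map \(H_n(S_t,S_t\cap M_t)\to H_{n-1}(M_t)\) given by the boundary is surjective.
\end{proposition}

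\begin{proof}
Fix a small \(t_0>0\), and put \(T=B\cap f^{-1}([0,t_0])\) and \(T_t=B\cap f^{-1}([t,t_0])\). The set \(T\) is contractible and \(T_t\) retracts onto \(M_t\), so \(H_n(T,T_t)\cong H_{n-1}(M_t)\). The ball \(\frac12B\) is also a Milnor ball. Hence, for small \(t\), any class in \(H_n(T,T_t)\) is represented by a chain \(\Gamma\) in \(\frac12B\cap f^{-1}([0,t])\) with boundary in \(M_t\).

We deform \(\Gamma\) at finitely many scales, from the coarsest to the finest. Let \(\bar w=\max w_i\), fix an integer \(L>2\bar w/\varepsilon\), and put \(r_j=t^{j/L}\). For \(j=2,\dots,L+1\), let \(\Phi_j\) be the time one map of the flow
\[ \dot x_i=\frac{r_j^{2w_i}\,\overline{\partial_if}}{\sqrt{\Lambda_j^2+t^2}},\qquad\text{where}\quad
\Lambda_j^2=\sum_{i=1}^nr_j^{2w_i}|\partial_if|^2. \]
Along its trajectories,
\begin{equation}\label{eq:flow}
|\dot x_i|\leq r_j^{w_i}\qquad\text{and}\qquad \dot f=\frac{\Lambda_j^2}{\sqrt{\Lambda_j^2+t^2}}\in\mathbb{R}_{\geq0}.
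\end{equation}
Let \(\Phi=\Phi_{L+1}\circ\cdots\circ\Phi_2\). By \eqref{eq:flow}, the total displacement tends to zero with \(t\), and \(f\) stays real and does not decrease. So, for small \(t\), the chain \(\Gamma\) remains in \(T\) during the deformation and its boundary remains in \(T_t\). Thus \(\Phi(\Gamma)\) and \(\Gamma\) have the same class in \(H_n(T,T_t)\).

Let \(x\) be a point of \(\Phi(\Gamma)\) with \(f(x)\leq t\). We claim that \(x\in S_t\). On the whole path from \(\Gamma\) to \(x\) we have \(0\leq f\leq t\). Hence the piece of this path that belongs to \(\Phi_j\) contains a point \(y^{(j)}\) at which \(\dot f\leq t\). There \(\Lambda_j\leq2t\) by \eqref{eq:flow}, and so
\[ E_f(y^{(j)},r_j)\leq(1+2\sqrt n)\,t. \]
The later flows move points less, so for small \(t\)
\[ |y_i^{(j)}-x_i|\leq\sum_{l=j}^{L+1}r_l^{w_i}\leq L\,r_j^{w_i}\leq r_{j-1}^{w_i}. \]
Every \(r\in[t,1]\) lies in an interval \([r_{j-1},r_{j-2}]\) with \(2\leq j\leq L+1\). For this \(j\) we have \(y^{(j)}\in P(x,r)\) and
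\[ E_f(y^{(j)},r)\leq(r/r_j)^{\bar w}E_f(y^{(j)},r_j)\lesssim t^{1-2\bar w/L}. \]
For \(r\leq t\) we simply have \(E_f(x,r)\lesssim t\). Therefore \(\rho_f(x)\lesssim t^{1-2\bar w/L}\), with a constant independent of \(x\) and \(t\). This proves the claim for small \(t\).

We have shown that \(\Phi(\Gamma)\) is supported in \(S_t\cup T_t\). Since \(S_t\cap T_t=S_t\cap M_t\) and all these sets can be triangulated simultaneously, excision gives \(H_n(S_t\cup T_t,T_t)\cong H_n(S_t,S_t\cap M_t)\). The proposition follows.
\end{proof}

\subsection{Approximation by isolated singularities}
Let \(N\) be a common multiple of the \(w_i\) such that \(d_i=N/w_i>\deg f\) for all \(i\).

\begin{lemma}\label{lem:isolated}
There is \(c\in(\C^*)^n\) such that \(F=f+\sum c_ix_i^{d_i}\) has an isolated critical point at the origin and \(\rho_f\lesssim\rho_F\) near it.
\end{lemma}

\begin{proof}
We first find \(c\) such that
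\begin{equation}\label{eq:bertini}
\sum_i|x_i|^{d_i}\lesssim\sum_i|x_i\,\partial_iF|\quad\text{near }0.
\end{equation}
The argument is that of Teissier's idealistic Bertini theorem \cite{Tei77}. Suppose that \eqref{eq:bertini} fails for all \(c\in(\C^*)^n\). Choose semialgebraically curves \(x(s,c)\neq0\), tending to \(0\) with \(s\), along which the right side divided by the left side tends to zero. We apply the Puiseux theorem with parameters \cite{Paw84}, restricting \(c\) to an open set and replacing \(s\) by a power. Then each of the functions \(x_i\) and \(x_i\partial_iF\) is either zero, or a power of \(s\) times a nowhere vanishing real analytic function of \((s,c)\).

Choose \(j\) with \(b=\ord x_j^{d_j}\) minimal. All the \(x_i\partial_iF\) are divisible by \(s^{b+1}\). Put \(\varphi(s,c)=F(x(s,c))\), so that \(\varphi(0,c)=0\). With sums over the \(i\) such that \(x_i\not\equiv0\), and with \('\) denoting the derivative with respect to \(\operatorname{Re}c_j\),
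\[ s\,\partial_s\varphi=\sum_ix_i\partial_iF\cdot\frac{s\,\partial_sx_i}{x_i},\qquad
\varphi'=x_j^{d_j}+\sum_ix_i\partial_iF\cdot\frac{x_i'}{x_i}. \]
The first identity shows that \(s^{b+1}\) divides \(\varphi\), and hence \(\varphi'\). The second then shows that it divides \(x_j^{d_j}\), which is absurd.

Fix \(c\) satisfying \eqref{eq:bertini}. The critical point of \(F\) is then isolated. For \(r=\|x\|/2\) and \(y\in P(x,r)\) we have \(\|y\|\asymp\|x\|\), so \(E_F(y,r)\gtrsim\sum|y_i\,\partial_iF(y)|\gtrsim\|x\|^N\). Hence \(\rho_F(x)\gtrsim\|x\|^N\). For \(r<\|x\|\) and \(y\in P(x,r)\) we have \(E_{F-f}(y,r)\lesssim\|x\|^N\). Therefore \(\rho_f(x)\lesssim\rho_F(x)+\|x\|^N\lesssim\rho_F(x)\).
\end{proof}

\subsection{The criterion}
We can now prove the main result. Periods have been estimated on a log resolution since the work of Varchenko \cite{Var81}, and the idea that the minimal exponent is governed by the size of the vanishing cycles goes back to Teissier \cite{Tei80}. What lets us go beyond the log canonical threshold is Proposition~\ref{prop:push}. It removes, before any absolute value is taken, the part of \(f^{-1}([0,t])\) on which \(f\) is non-stationary at some scale.

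\begin{theorem}\label{thm:main}
For any weights \(w\) and any rational \(\beta=k+\alpha>0\),
\[ \cI^\beta(f)\subseteq\tV^\beta(f), \]
with equality if \(\beta\leq1\). If \(f\) is reduced, then \(\cI^{k+\alpha}(f)\subseteq I_k(\alpha D)+(f)\). If \(f\) has an isolated singularity, then \(\cI^{k+\alpha}(f)\subseteq I_k(\alpha D)\), and so
\begin{equation}\label{eq:hodge}
\sum_{j=0}^kF_{k-j}\cD_X\cdot\big(\cI^{j+\alpha}(f)\,f^{-j-\alpha}\big)\ \subseteq\ F_k\big(\cO_X(*D)f^{-\alpha}\big).
\end{equation}
\end{theorem}

\begin{proof}
Let \(g\in\cI^\beta(f)\). After multiplying by a unit, we may assume that \(g\) is a polynomial.

Suppose first that the singularity is isolated. Fix rational numbers \(0<\beta''<\beta'<\beta\) and \(0<\varepsilon<1\). Choose the Milnor ball \(B\) inside an open set on which \(|g|^2\rho_f^{-2\beta'}\) is integrable. By Hardt's theorem, the family of triples \((B,M_t,S_t)\) is semialgebraically trivial over some interval \((0,t_1]\). We may assume that Proposition~\ref{prop:push} holds at \(t_1\).

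Let \(\gamma\) be a horizontal family of classes, and triangulate the triple at \(t_1\). There is a simplicial \(n\)-chain in \(S_{t_1}\) whose boundary lies in \(M_{t_1}\) and has class \(\gamma(t_1)\). The trivialization carries it to chains \(\Gamma_t\) in \(S_t\), each a fixed integer combination of simplices that vary in semialgebraic families. The cycles \(\partial\Gamma_t\subseteq M_t\) vary continuously, so they represent \(\gamma(t)\). By Stokes' formula and Lemma~\ref{lem:chains},
\[ |\Pi_{x^bg,\gamma}(t)|=\Big|\int_{\Gamma_t}x^bg\,dx\Big|\lesssim t^{(1-\varepsilon)\beta''}\qquad\text{for every }b\in\N^n. \]
The germs \(\Pi_{x^bg,\gamma}\) do not depend on the Milnor ball, and \((1-\varepsilon)\beta''\) can be taken arbitrarily close to \(\beta\). Proposition~\ref{prop:periods} gives \(g\,\partial_t^k\delta\in V^\alpha\iota_+\cO\). Hence \(g\in\tV^\beta(f)\), and \(g\in I_k(\alpha D)\) by Theorem~\ref{thm:mp}. The inclusion \eqref{eq:hodge} follows because the Hodge filtration is compatible with the order filtration of \(\cD_X\).

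Now let \(f\) be arbitrary, and take \(F\) as in Lemma~\ref{lem:isolated}. Since \(\rho_f\lesssim\rho_F\), we have \(g\in\cI^\beta(F)\), and so \(g\in\tV^\beta(F)\) by the first case. Choose a rational \(\eta>0\) with \(\tV^{\beta-\eta}(f)=\tV^\beta(f)\). Letting \(N\to\infty\) in Lemma~\ref{lem:approx}, we find that \(g\in\tV^\beta(f)+\fm^q\) for all \(q\). By Krull's intersection theorem, \(g\in\tV^\beta(f)\). The statement for reduced \(f\) follows from Theorem~\ref{thm:mp}.

Finally, if \(\beta\leq1\), then \(\tV^\beta(f)=\cJ(f^{\beta-\varepsilon})\subseteq\cI^\beta(f)\) because \(\rho_f\geq|f|\).
\end{proof}

Taking \(g=1\) gives the following.

\begin{corollary}\label{cor:min}
One has \(\ta_f\geq c_f\), with equality if \(\ta_f\leq1\).
\end{corollary}

Every lower bound for \(\rho_f\) now has consequences for the Hodge filtration, and each choice of a scale \(r\) gives such a bound. In the next three corollaries \(w=(1,\dots,1)\), and the singularities are arbitrary.

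\begin{corollary}\label{cor:roots}
Let \(h_1,\dots,h_p\in\fm\), and let \(\kappa_j\) be positive integers such that \(h_j^{\kappa_j}\) is integral over \(J_f\). Put \(\mathfrak{a}=(f,h_1^{\kappa_1+1},\dots,h_p^{\kappa_p+1})\). Then \(\cJ(\mathfrak{a}^{\beta-\varepsilon})\subseteq\tV^\beta(f)\) for all \(\beta>0\) and \(0<\varepsilon\ll1\). Moreover, \(\ta_f\geq c_f\geq\lct(\mathfrak{a})\).
\end{corollary}

\begin{proof}
The function \(h_j\) is Lipschitz near \(0\). So there is a constant \(\lambda>0\) such that \(|h_j|\geq|h_j(x)|/2\) on \(P(x,r)\) for \(r=\lambda|h_j(x)|\). Since \(|df|\gtrsim|h_j|^{\kappa_j}\), this scale gives \(\rho_f\gtrsim|h_j|^{\kappa_j+1}\). Thus \(\rho_f\) dominates all the generators of \(\mathfrak{a}\), and \(\cJ(\mathfrak{a}^{\beta-\varepsilon})\subseteq\cI^\beta(f)\).
\end{proof}

In particular \(c_f\geq\lct(f,J_f^2)\), and the inequality of \cite{CM22} extends to the ideals: \(\cJ\big((f,J_f^2)^{\beta-\varepsilon}\big)\subseteq\tV^\beta(f)\). The next bound has the shape of Teissier's, with distances to subvarieties in place of linear sections.

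\begin{corollary}\label{cor:dist}
For \(j=0,\dots,n-1\), let \(Z_j\ni0\) be an algebraic subset of dimension at most \(j\). Let \(\kappa_j\in(0,\infty]\) be such that \(|df(x)|\gtrsim\dist(x,Z_j)^{\kappa_j}\) near \(0\), where \(\kappa_j=\infty\) imposes no condition. Then
\[ \ta_f\ \geq\ \sum_{j=0}^{n-1}\frac{1}{\kappa_j+1}. \]
In particular, if the singular locus \(\Sigma\) has codimension \(q\) and \(|df|\gtrsim\dist(\cdot,\Sigma)^\kappa\), then \(\ta_f\geq q/(\kappa+1)\).
\end{corollary}

\begin{proof}
Replacing \((Z_j,\kappa_j)\) by an earlier pair if necessary, we may assume that \(\kappa_0\geq\cdots\geq\kappa_{n-1}\). Taking for \(r\) a small multiple of \(\dist(x,Z_j)\) gives \(\rho_f\gtrsim\dist(\cdot,Z_j)^{\kappa_j+1}\) whenever \(\kappa_j<\infty\). So, near \(0\), the set \(\{\rho_f\leq t\}\) lies within distance \(O(r_j)\) of \(Z_j\) for every \(j\), where \(r_j=t^{1/(\kappa_j+1)}\).

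This set is covered by \(O(1)\) balls of radius \(r_0\). By the entropy estimates of \cite{YC04}, the part of an \(O(r_j)\)-neighborhood of \(Z_j\) inside any ball of radius \(r_{j-1}\) is covered by \(O\big((r_{j-1}/r_j)^{2j}\big)\) balls of radius \(r_j\). Therefore
\[ \operatorname{Vol}\{\rho_f\leq t\}\ \lesssim\ r_{n-1}^{2n}\prod_{j=1}^{n-1}(r_{j-1}/r_j)^{2j}=(r_0\cdots r_{n-1})^2. \]
It follows that \(c_f\geq\sum1/(\kappa_j+1)\).
\end{proof}

\begin{corollary}\label{cor:monomial}
Assume that the integral closure of \(J_f\) is a monomial ideal, and let \(\mathfrak{t}\) be the ideal generated by the monomials of \(f\). Then \(\cJ(\mathfrak{t}^{\beta-\varepsilon})\subseteq\tV^\beta(f)\) for all \(\beta>0\), and \(\ta_f=c_f=\lct(\mathfrak{t})\).
\end{corollary}

\begin{proof}
Let \(x^a\) be a monomial of \(f\). At a point \(x\) where it does not vanish, choose \(j\) with \(|x_j|\) minimal among the indices with \(a_j>0\), and take \(r=|x_j|/2\). The monomial \(x^a/x_j\) occurs in \(\partial_jf\), so it is integral over \(J_f\). For \(y\in P(x,r)\) we get \(r|df(y)|\gtrsim r|y^a/y_j|\gtrsim|x^a|\). Hence \(\rho_f\) dominates the generators of \(\mathfrak{t}\). This gives the inclusion, and also \(\ta_f\geq c_f\geq\lct(\mathfrak{t})\). By \cite{How01}, \(\lct(\mathfrak{t})\) is the infimum of the right side of \eqref{eq:upper}, so equality holds.
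\end{proof}

\begin{remark}
For \(\beta>1\) the inclusion in Theorem~\ref{thm:main} can be strict. If \(f=x_1x_2\) and \(w=(1,1)\), then \(\cI^2(f)=\fm^2\) while \(I_1(D)=\fm\). In this case the derivatives in \eqref{eq:hodge} supply the missing elements. We make no claim that \eqref{eq:hodge}, or the inequality \(\ta_f\geq c_f\), is an equality in general.
\end{remark}

\subsection{Examples}
We end with two families on which the criterion is sharp.

\begin{example}
Let \(f\) be semi-quasi-homogeneous of degree \(d\) for the weights \(w\). Then \(\sum\|y\|^{w_i}|\partial_if(y)|\asymp\|y\|^d\). The scale \(r=\|x\|/2\) gives \(\rho_f(x)\gtrsim\|x\|^d\), and the choice \(y=x\) gives the opposite inequality. Hence \(\cI^\beta(f)\) is generated by the monomials \(x^b\) with \(\sum w_i(b_i+1)\geq d\beta\), and \(c_f=\sum w_i/d=\ta_f\). The left side of \eqref{eq:hodge} becomes the expression for the Hodge filtration obtained in \cite{Sai09,Zha18,JKSY}. So \eqref{eq:hodge} is an equality for all \(k\) and \(\alpha\).
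\end{example}

\begin{example}
Let \(f=p^m+q\), where \(p\) and \(q\) are general forms of degrees \(e\) and \(d\), with \(m,e\geq2\), \(d>me\) and \(n>e\). On a conical neighborhood of \(\{p=0\}\) the differentials \(dp\) and \(dq\) are independent, and outside it \(d(p^m)\) dominates \(dq\). So \(|df|\gtrsim|x|^{d-1}\). Corollary~\ref{cor:roots} with \(h_i=x_i\) gives
\[ \ta_f\ \geq\ c_f\ \geq\ \lct\big((p^m)+\fm^d\big)=\frac1m+\frac{n-e}{d}. \]
The threshold is computed on the blow-up of the origin, where the ideal is locally monomial.

This is the exact value of \(\ta_f\). Indeed, \(z^m+y(z-p)+q\) becomes \(f+yz\) after a change of coordinates, so its minimal exponent is \(\ta_f+1\). Now apply \eqref{eq:upper} to it, with weight \(1/d\) on the \(x_i\), weight \(1/m\) on \(z\), and weight \(1-e/d\) on \(y\).

Teissier's bound \cite{DM23} is \(\sum_{j=1}^n1/(\theta_j+1)\), where \(\theta_j\) is the \L{}ojasiewicz exponent of the gradient of a general \(j\)-dimensional linear section of \(f\). Here \(\theta_1=me-1\) and \(\theta_j=d-1\) for \(j\geq2\). That bound is thus \(\frac{1}{me}+\frac{n-1}{d}\), which is strictly smaller than \(\ta_f\).
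\end{example}

Table~\ref{table} compares the bounds in ten variables. The entry \(13/8\) comes from a divisor of log discrepancy \(13\) along which \(\fm\), \(p\) and \(f\) have orders \(1\), \(3\) and \(8\).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Singularity & \(\lct(f,J_f^2)\) & Teissier's bound & \(c_f=\ta_f\)\\ \hline\hline
Ordinary point of multiplicity \(4\) & \(2\) & \(5/2\) & \(5/2\)\\ \hline
\(p^2+q\), with \(\deg p=2\), \(\deg q=6\) & \(\leq13/8\) & \(7/4\) & \(11/6\)\\ \hline
\end{tabular}
\vskip 2mm
\caption{Lower bounds for the minimal exponent when \(n=10\).}\label{table}
\end{table}

\end{document}
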